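\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\spm}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
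\title{In which windows, and how fast, does the $k$-skeleton\\ of Poisson hyperplanes in hyperbolic space become Gaussian?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The volume of the $k$-skeleton of a Poisson hyperplane tessellation of $\Hd$ is observed in an arbitrary bounded Borel window. Its Kolmogorov and Wasserstein distances from the normal law are determined, up to constant factors and an additive term of the order of the inverse standard deviation, by one triple integral over the window. The additive term disappears for unions of unit balls. For $d\in\{2,3\}$ the central limit theorem therefore holds along every sequence of windows with diverging variance, and for $d\ge4$ a necessary and sufficient condition is obtained. For balls of radius $r$ the exact rate of convergence is found for all $d$ and $k$. It is $e^{-r/2}$ for $d=2$ and $r^{-3/2}$ for $d=3$. For $d\ge4$, where the limit is not Gaussian, it is $e^{-r}$, $re^{-2r}$ or $e^{-2r}$. The main probabilistic tool is a Berry--Esseen bound for non-negative Poisson U-statistics in terms of their third cumulant.
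\\[0.5em]
{\bf Keywords}. Berry--Esseen bound, central limit theorem, hyperbolic stochastic geometry, Poisson hyperplane process, Stein's method, U-statistics, Wolff's inequality.\\
{\bf MSC}. Primary: 60D05, 60F05. Secondary: 52A55, 53C65, 60G55.
\end{abstract}

\tableofcontents

\section{Introduction}

Poisson hyperplane tessellations are among the classical models of stochastic geometry. A basic statistic of such a tessellation is the total volume of one of its skeletons inside an observation window. In Euclidean space this volume is asymptotically Gaussian when a convex window is dilated, whatever the dimension and the shape of the window \cite{Heinrich,LPST,RS}.

Herold, Hug and Th\"ale \cite{HHT} discovered that hyperbolic space $\Hd$ behaves differently. They observed the $i$-skeleton in a ball of radius $r\to\infty$. Their Theorem 5 gives a central limit theorem with error bound $r^{1-i}e^{-r/2}$ for $d=2$, and with error bounds $r^{-1}$ ($i=2$) and $r^{-1/2}$ ($i\le1$) for $d=3$. It also shows that there is no central limit theorem if $d\ge4$ and $i=d-1$, or if $d\ge7$. Kabluchko, Rosen and Th\"ale \cite{KRT} identified the infinitely divisible limit for $d\ge4$ and $i=d-1$. Betken, Hug and Th\"ale \cite{BHT} extended the theory to flats of any dimension, with the same error bounds in the case of hyperplanes. Finally, B\"uhler and Hug \cite{BH} proved that for $d\ge4$ all skeletons have the limit found in \cite{KRT}, and they gave rates in the Kolmogorov distance. For $i=d-1$ their rate is $\exp(-\frac{2(d-3)}{2d+3}r)$, with an extra factor $r$ if $d=4$.

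All these limit theorems at fixed intensity concern balls, and none of the rates comes with a matching lower bound. The present paper removes both restrictions. We determine the order of the error of normal approximation for arbitrary windows, in all dimensions and for all skeletons. It turns out that the central limit theorem for $d\le3$ has nothing to do with the shape of the window, whereas its failure for $d\ge4$ does. For example, the $r$-neighbourhood of a geodesic segment of length $\ell$ produces Gaussian fluctuations in every dimension as soon as $\ell\to\infty$, however fast $r$ grows. For balls we obtain the exact order of convergence, in the non-Gaussian regime as well.

The normal approximation bounds used in \cite{BHT,HHT} are of fourth order \cite{ET,LRP,RS,Schulte}, and for $d=3$ they cannot give the right rate. We replace them by a bound in terms of the third cumulant, valid for Poisson U-statistics with a non-negative kernel. Its proof combines the zero-bias transformation of Goldstein and Reinert \cite{GR} with the concentration inequality approach to Stein's method \cite{CGS}. The point is that such a statistic is stochastically dominated by its zero-bias transform; for the use of stochastic orderings in Stein's method see \cite{DLU}. The third cumulant is then estimated by a dyadic decomposition of the half-space model and an inequality of Wolff type \cite{HW}. In the non-Gaussian regime we start from the chaos decomposition used in \cite{BH}. We then condition on a frequency-dependent part of the process, a device familiar from Edgeworth expansions for symmetric statistics \cite{BGZ}.

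Section \ref{sec:main} contains the results and Section \ref{sec:back} the background. The bound for U-statistics is proved in Section \ref{sec:U}, the geometric estimates in Section \ref{sec:geo} and the central limit theorems in Section \ref{sec:clt}. Section \ref{sec:non} treats the non-Gaussian regime.

\section{Main results}\label{sec:main}

\subsection{General windows}

Let $d\ge2$ and let $\Hd$ be the hyperbolic space of curvature $-1$, with metric $d_h$, Hausdorff measures $\cH^s$ and volume element $dx$. We write $B(x,r)$ for closed balls and $B_r=B(p,r)$ for a fixed origin $p$. Let $\mu_k$ be the invariant measure on the space of $k$-planes, normalized as in \cite{HHT}, and let $\eta_t$ be a Poisson process of hyperplanes with intensity measure $t\mu_{d-1}$.

A \emph{window} is a bounded Borel set $W\subset\Hd$ of positive volume. For $i\in\{0,\ldots,d-1\}$ and $m:=d-i$, the volume of the $i$-skeleton in $W$ is
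$$
F=F^{(i)}_{W,t}:=\frac1{m!}\sum_{(H_1,\ldots,H_m)\in\eta^m_{t,\ne}}\cH^i(H_1\cap\ldots\cap H_m\cap W)\,\1\{\dim(H_1\cap\ldots\cap H_m)=i\}.
$$
Put $\sigma^2:=\Var F$. A tilde denotes standardization, so that $\widetilde F=(F-\E F)/\sigma$, and $N$ is a standard Gaussian random variable. Throughout,
$$
\Delta=\Delta^{(i)}_{W,t}\quad\text{stands for either}\quad d_K(\widetilde F,N)\quad\text{or}\quad d_W(\widetilde F,N),
$$
where $d_K$ is the Kolmogorov distance and $d_W$ the Wasserstein distance.

Let $\spm(x,y,z):=\frac12(d_h(x,y)+d_h(y,z)+d_h(z,x))$ be the semiperimeter of a triangle. The window enters our results through
$$
\cM(W):=\sup_{v\in\Hd}\int_We^{-d_h(v,x)}dx,\quad \cE(W):=\int_{W^2}e^{-d_h(x,y)}dx\,dy,\quad \cT(W):=\int_{W^3}e^{-\spm(x,y,z)}dx\,dy\,dz.
$$
We call $W$ \emph{$\delta$-thick} if $\cH^d(W\cap B(x,1))\ge\delta$ for all $x\in W$. A union of balls of radius at least $1$ is $\delta$-thick with $\delta=\cH^d(B_{1/2})$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided inequalities up to positive constant factors.

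\begin{theorem}[Order of normal approximation]\label{thm:order}
Let $d\ge2$ and $i\in\{0,\ldots,d-1\}$.
\begin{itemize}
\item[\rm(a)] For $t>0$ there are $c,C\in(0,\infty)$, depending only on $d$ and $t$, such that for every window $W$,
$$
c\,\frac{\cT(W)}{\sigma^3}-\frac C\sigma\ \le\ \Delta^{(i)}_{W,t}\ \le\ C\,\frac{\cT(W)}{\sigma^3}+\frac C\sigma .
$$
\item[\rm(b)] If $W$ is $\delta$-thick and $t\ge1$, then, with constants depending only on $d$ and $\delta$,
$$
\Delta^{(i)}_{W,t}\asymp\frac1{\sqrt t}\,\frac{\cT(W)}{\cE(W)^{3/2}}.
$$
\end{itemize}
\end{theorem}

\begin{theorem}[CLT, general windows]\label{thm:clt}
Fix $t>0$ and $i\in\{0,\ldots,d-1\}$. The constants $C$ below depend only on $t$.
\begin{itemize}
\item[\rm(a)] If $d=2$, then $\Delta^{(i)}_{W,t}\le C/\sigma$ for every window $W$.
\item[\rm(b)] If $d=3$, then $\Delta^{(i)}_{W,t}\le C(\log\sigma)^{-3/2}$ for every window $W$ with $\sigma\ge2$.
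\item[\rm(c)] Let $d\ge2$ and let $W_1,W_2,\ldots$ be windows with $\sigma_n^2:=\Var F^{(i)}_{W_n,t}\to\infty$. Then $\widetilde F^{(i)}_{W_n,t}$ converges in distribution to $N$ if and only if $\cM(W_n)/\sigma_n\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
If $i=0$, or if the windows are $\delta$-thick for a fixed $\delta$, then $\sigma^2\gtrsim\cH^d(W)$ by \eqref{eq:var} and \eqref{eq:thick} below. In these cases diverging volume implies diverging variance. Moreover, for $i=0$ the variable $F$ is integer-valued, so that $\Delta\gtrsim1/\sigma$ if $\sigma\ge1$. For the number of vertices, Theorem \ref{thm:order} (a) thus gives $\Delta\asymp\cT(W)/\sigma^3+1/\sigma$ for all windows with $\sigma\ge1$.
\end{remark}

\subsection{Spherical windows}

The next result shows in particular that the bounds in Theorem \ref{thm:clt} (a) and (b) are attained by balls.

\begin{corollary}[Balls and tubes]\label{cor}
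Let $i\in\{0,\ldots,d-1\}$, $t\ge1$ and $r\ge1$. With constants depending only on $d$,
$$
\Delta^{(i)}_{B_r,t}\asymp t^{-1/2}\cdot\begin{cases}e^{-r/2}&:d=2,\\ r^{-3/2}&:d=3,\\ 1&:d\ge4.\end{cases}
$$
If $d\ge4$ and $W$ is the closed $r$-neighbourhood of a geodesic segment of length $\ell\ge0$, then $\Delta^{(i)}_{W,t}\asymp t^{-1/2}(1+\ell)^{-1/2}$.
\end{corollary}

For $d\ge4$ we also determine how fast the non-Gaussian limit of \cite{BH,KRT} is approached. Let $\lambda(ds):=2t\cosh^{d-1}(s)\,ds$ on $[0,\infty)$ and $f(s):=\cosh^{2-d}(s)$. Let $Z$ be the centred infinitely divisible random variable with
\begin{equation}\label{eq:Psi}
\E e^{\ii\xi Z}=e^{\Psi(\xi)},\qquad\Psi(\xi):=\int\big(e^{\ii\xi f}-1-\ii\xi f\big)\,d\lambda .
\end{equation}

\begin{theorem}[Exact rate, non-Gaussian regime]\label{thm:non}
Let $d\ge4$, $t>0$ and $F=F^{(i)}_{B_r,t}$, and put
$$
\eps_r:=\begin{cases}e^{-r}&:i\le d-2\ \text{ or }\ d=4,\\ re^{-2r}&:i=d-1\ \text{ and }\ d=5,\\ e^{-2r}&:i=d-1\ \text{ and }\ d\ge6.\end{cases}
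$$
There are $c,C\in(0,\infty)$, depending only on $d$ and $t$, such that for all $r\ge1$,
$$
c\,\eps_r\le\inf_{\alpha>0}d_K\big(\alpha(F-\E F),Z\big)\le d_K(\widetilde F,\widetilde Z)\le C\,\eps_r .
$$
The upper bound also holds for $d_K(\alpha_0e^{-(d-2)r}(F-\E F),Z)$ with a suitable constant $\alpha_0>0$, which is the normalization used in \cite{BH}.
\end{theorem}

\begin{remark}
Two questions are not settled here. For $i\ge1$ and windows that are not thick, the order of $\Delta$ is determined only up to the term $1/\sigma$. Also, when the criterion in Theorem \ref{thm:clt} (c) fails for non-spherical windows, we do not identify the limit laws.
\end{remark}

\subsection{A third moment theorem for Poisson U-statistics}

Let $\eta$ be a Poisson process with finite intensity measure $\mu$ on a space $\X$. For a bounded, symmetric, measurable function $h:\X^m\to[0,\infty)$ and $1\le n\le m$ put
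\begin{equation}\label{eq:U}
U:=\sum_{\mathbf x\in\eta^m_{\ne}}h(\mathbf x),\qquad h_n(x_1,\ldots,x_n):=\binom mn\int h(x_1,\ldots,x_n,\,\cdot\,)\,d\mu^{m-n}.
\end{equation}

\begin{theorem}[Third moment theorem]\label{thm:U}
Suppose that $\sigma^2:=\Var U>0$ and put $\kappa:=\E(U-\E U)^3$. Then
$$
d_W(\widetilde U,N)\le\frac\kappa{\sigma^3}\qquad\text{and}\qquad d_K(\widetilde U,N)\le37m^3\,\frac\kappa{\sigma^3}.
$$
Moreover, there is a constant $C_m$, depending only on $m$, such that
\begin{equation}\label{eq:kappa}
\kappa\le C_m\sum_{1\le k\le n\le m}\int h_n(x_1,\ldots,x_n)^2\,h_k(x_1,\ldots,x_k)\,d\mu^n .
\end{equation}
\end{theorem}

\begin{remark}
The Cauchy--Schwarz inequality bounds the integral in \eqref{eq:kappa} by $\sigma(\int h_n^2h_k^2)^{1/2}$, and $\int h_n^2h_k^2$ is one of the fourth-order terms in \cite{RS,Schulte}. So Theorem \ref{thm:U} is, up to a constant, never weaker than the bound applied in \cite{HHT}. For $m=1$ it is the classical Berry--Esseen inequality for Poisson integrals.
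\end{remark}

\section{Background material and preparations}\label{sec:back}

\subsection{Hyperbolic integral geometry}

Describe a hyperplane by its signed distance $s\in\R$ from a base point and by a unit vector $u$ at that point. Then $\mu_{d-1}$ is given by $\cosh^{d-1}(s)\,ds\,du$, where $du$ is the uniform distribution, for any choice of the base point. We use three further facts, in which $c$ denotes positive constants depending only on the dimensions involved.

First, for $1\le n\le d$, almost every intersection of $n$ hyperplanes is empty or has dimension $d-n$. The image of $\mu_{d-1}^n$ on the non-empty intersections is $c\,\mu_{d-n}$ \cite[Section 3.1]{HHT}. Similarly, the image of $\mu_{d-1}$ under $H\mapsto H\cap E$ on the hyperplanes of a fixed plane $E$ is locally finite and invariant. Hence it is a constant multiple of the hyperplane measure of $E$.

Second, for $1\le n\le d-1$ and measurable $\psi\ge0$,
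\begin{equation}\label{eq:BP}
\int\!\!\int_{E^2}\psi(x,y,E)\,\cH^{d-n}(dx)\,\cH^{d-n}(dy)\,\mu_{d-n}(dE)=c\iint\frac{\E\,\psi(x,y,E_{xy})}{\sinh^nd_h(x,y)}\,dx\,dy,
\end{equation}
where $E_{xy}$ is a uniformly distributed $(d-n)$-plane containing $x$ and $y$. If $\psi$ does not depend on $E$, this is \cite[Theorem 1.8]{BHT}. The general case follows by invariance, since the isometries fixing $x$ and $y$ act transitively on the planes containing them.

Third, let $\nu_x$ be the uniform distribution on the hyperplanes through $x$. For $\mathbf H=(H_1,\ldots,H_n)$ with $x\in H_1\cap\ldots\cap H_n$, let $J(x,\mathbf H)\le1$ be the volume of the parallelepiped spanned by the unit normals at $x$. Then
\begin{equation}\label{eq:coarea}
\int\!\!\int_{H_1\cap\ldots\cap H_n}\psi(x,\mathbf H)\,\cH^{d-n}(dx)\,\mu_{d-1}^n(d\mathbf H)=\iint\psi(x,\mathbf H)\,J(x,\mathbf H)\,\nu_x^n(d\mathbf H)\,dx .
\end{equation}
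This is the coarea formula for the signed distances from $x$ to $H_1,\ldots,H_n$, combined with the above description of $\mu_{d-1}$ with base point $x$.

\subsection{Poisson functionals}

The facts in this subsection can be found in \cite[Chapters 4, 12, 18 and 20]{LP}. We write $I_n$ for multiple Wiener--It\^o integrals and $D_xG:=G(\eta+\delta_x)-G(\eta)$. The statistic \eqref{eq:U} satisfies
$$
U=\E U+\sum_{n=1}^mI_n(h_n),\qquad\sigma^2=\sum_{n=1}^mn!\,\|h_n\|_2^2,\qquad D_xU=\sum_{n=1}^mn\,I_{n-1}(h_n(x,\cdot)).
$$
For $s\in[0,1]$, keep each point of $\eta$ with probability $s$ and add an independent Poisson process with intensity measure $(1-s)\mu$. Let $P_sG$ be the conditional expectation, given $\eta$, of $G$ evaluated at the result. Then $P_s$ is a symmetric Markov operator with $P_sI_n=s^nI_n$. Put $R_xG:=\int_0^1P_sD_xG\,ds$. If $G,G'$ and their differences are square integrable, then
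\begin{equation}\label{eq:cov}
\Cov(G,G')=\int\E[D_xG\,R_xG']\,\mu(dx),\qquad\Var G\le\int\E(D_xG)^2\,\mu(dx).
\end{equation}

Let $G$ be centred, with all moments finite, and put $\alpha_k:=\int\|D_xG\|_4^k\,\mu(dx)$. Applying the Poincar\'e inequality in \eqref{eq:cov} to $G$ and to $G^2$ gives $\E G^4\le\alpha_2^2+8\alpha_2\|G\|_4^2+2\alpha_4$. Hence, as in \cite{LPS},
\begin{equation}\label{eq:L4}
\|G\|_4^2\lesssim\int\|D_xG\|_4^2\,\mu(dx)+\Big(\int\|D_xG\|_4^4\,\mu(dx)\Big)^{1/2}.
\end{equation}

\subsection{The skeleton as a U-statistic}

Only the hyperplanes meeting a ball around $W$ matter for $F$. So $F$ has the form \eqref{eq:U}, with $\mu$ a finite restriction of $t\mu_{d-1}$. Put $g_n(H_1,\ldots,H_n):=\cH^{d-n}(H_1\cap\ldots\cap H_n\cap W)$. By \cite[Section 4.3]{HHT}, $h_n=c\,t^{m-n}g_n$ almost everywhere, with $c>0$ depending only on $d,m,n$. Define
$$
\cE_n:=\int_{W^2}\sinh^{-n}d_h(x,y)\,dx\,dy\quad(1\le n\le d-1),\qquad\cE_d:=\cH^d(W).
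$$
We omit the argument $W$ from $\cM,\cE,\cT$. By \eqref{eq:BP}, and directly if $n=d$, we have $\int g_n^2\,d\mu_{d-1}^n=c\,\cE_n$. Thus
\begin{equation}\label{eq:var}
\sigma^2\asymp\sum_{n=1}^mt^{2m-n}\cE_n\ge t^{2m-1}\cE .
\end{equation}

For $n<d$ the kernel of $\cE_n$ is locally integrable, so $\cE_n\lesssim\cH^d(W)+\cE$ for all $n$. If $W$ is $\delta$-thick, then $\cE\ge e^{-1}\delta\,\cH^d(W)$. Since $\spm(x,y,z)\le d_h(x,y)+d_h(x,z)$, also $\cT\ge e^{-1}\delta\,\cE$. For $\delta$-thick windows we therefore have
\begin{equation}\label{eq:thick}
\cE_n\lesssim\cE\lesssim\cT\quad(1\le n\le d),\qquad\sigma^2\asymp t^{2m-1}\cE\quad(t\ge1).
\end{equation}

Finally, let $1\le k\le n\le d$. For almost all $(H_1,\ldots,H_k)$,
\begin{equation}\label{eq:section}
\int g_n(H_1,\ldots,H_k,\,\cdot\,)^2\,d\mu_{d-1}^{n-k}\lesssim g_k(H_1,\ldots,H_k)^2+g_k(H_1,\ldots,H_k).
\end{equation}
This is trivial for $k=n$. For $k<n$ the left side is a multiple of the quantity $\cE_{n-k}$ of the set $W\cap E$, computed within $E=H_1\cap\ldots\cap H_k$. That quantity equals $g_k$ if $n=d$, and it has a locally integrable kernel that is bounded at infinity if $n<d$.

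\section{Proofs I -- Normal approximation of U-statistics}\label{sec:U}

Throughout this section we assume $\sigma=1$, which is no loss of generality, and put $V:=U-\E U$.

\subsection{A Stein identity with a positive remainder}

A \emph{positive polynomial} is the sum of a non-negative constant and finitely many U-statistics with bounded non-negative kernels. Such a functional is non-negative, increases with $\eta$ and has all moments. The class is closed under sums, products and $D_x$. It is closed under $P_s$ too, because
\begin{equation}\label{eq:Ps}
P_s\sum_{\mathbf y\in\eta_{\ne}^k}g(\mathbf y)=\sum_{j=0}^k\binom kjs^j(1-s)^{k-j}\sum_{\mathbf y\in\eta^j_{\ne}}\int g(\mathbf y,\cdot)\,d\mu^{k-j}.
\end{equation}
Hence the following are positive polynomials, for $x\in\X$ and $\theta\in[0,1]$:
$$
a_x:=D_xU,\quad b_x:=R_xU,\quad\Gamma:=\int a_xb_x\,\mu(dx),\quad K_{x,\theta}:=a_x\,R_x\Gamma+(1-\theta)\,a_x^2b_x .
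$$
By \eqref{eq:cov}, $\E\Gamma=1$. Define a measure on $\R$ by
\begin{equation}\label{eq:rho}
\rho(B):=\int\!\!\int_0^1\E\big[K_{x,\theta}\,\1\{V+\theta a_x\in B\}\big]\,d\theta\,\mu(dx).
\end{equation}

\begin{lemma}\label{lem:stein}
If $\varphi\in C^2(\R)$ has a bounded second derivative, then
\begin{equation}\label{eq:stein}
\E[V\varphi(V)-\varphi'(V)]=\int\varphi''\,d\rho .
\end{equation}
Moreover, $\rho(\R)=\kappa/2$ and $\int\E[a_xb_x^2]\,\mu(dx)\le\int\E[a_x^2b_x]\,\mu(dx)\le\kappa$.
\end{lemma}

\begin{proof}
By \eqref{eq:cov} and Taylor's formula,
$$
\E[V\varphi(V)]=\E[\Gamma\varphi'(V)]+\int\!\!\int_0^1(1-\theta)\,\E[a_x^2b_x\,\varphi''(V+\theta a_x)]\,d\theta\,\mu(dx).
$$
A second application of \eqref{eq:cov} gives
$$
\E[\Gamma\varphi'(V)]-\E\varphi'(V)=\Cov(\varphi'(V),\Gamma)=\int\!\!\int_0^1\E[a_x\,R_x\Gamma\;\varphi''(V+\theta a_x)]\,d\theta\,\mu(dx).
$$
This proves \eqref{eq:stein}. The choice $\varphi(u)=u^2$ yields $\rho(\R)=\kappa/2$, and hence $\int\E[a_x^2b_x]\,\mu(dx)\le\kappa$. Jensen's inequality and the symmetry of $P_s$ give $\E[a_xb_x^2]\le\int_0^1\E[a_xP_s(a_x^2)]\,ds=\E[a_x^2b_x]$.
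\end{proof}

\begin{lemma}\label{lem:conc}
If $\eps:=8\kappa\le1$, then $\rho([z,z+\eps])\le33m^3\kappa\,\eps$ for all $z\in\R$.
\end{lemma}

\begin{proof}
Expand $K_{x,\theta}$ into U-statistics and apply the multivariate Mecke formula in \eqref{eq:rho}. This shows that $\rho$ is a mixture, of total mass $\kappa/2$, of the laws of random variables
$$
V'=(1-\theta)\,V(\eta+\chi)+\theta\,V(\eta+\chi+\delta_x),
$$
where $\chi$ is a deterministic finite configuration. Since $a_y$ increases with the configuration, $D_yV'\ge a_y$ for all $y$. It suffices to show that $\P(V'\in[z,z+\eps])\le66m^3\eps$.

Let $\psi(u):=\min\{\max\{u-z-\eps,-\eps\},\eps\}$. Then $D_y\psi(V')\ge0$, and $D_y\psi(V')\ge\min\{a_y,\eps\}$ if $V'\in[z,z+\eps]$. As $|\psi|\le\eps$, \eqref{eq:cov} implies
\begin{equation}\label{eq:conc}
\eps\ge\Cov(\psi(V'),V)\ge\E\big[\Lambda\,\1\{V'\in[z,z+\eps]\}\big],\qquad\Lambda:=\int\min\{a_y,\eps\}\min\{b_y,\eps\}\,\mu(dy).
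\end{equation}
For $a,b\ge0$ we have $ab-\min\{a,\eps\}\min\{b,\eps\}\le(a^2b+ab^2)/\eps$. So Lemma \ref{lem:stein} gives $\E\Lambda\ge1-2\kappa/\eps=3/4$.

Next, $0\le D_x\Lambda\le\eps\,D_xG$ with $G:=\int(a_y+b_y)\,\mu(dy)$. The U-statistic $\int a_y\,\mu(dy)$ has order $m-1$ and kernel $m\int h(y,\cdot)\,\mu(dy)$. Its chaos kernels are therefore $(m-n)h_n$, and those of $G$ are $(m-n)(1+\frac1{n+1})h_n$. By the Poincar\'e inequality,
$$
\Var\Lambda\le\eps^2\sum_{n=1}^mn\cdot n!\,4m^2\|h_n\|_2^2\le4m^3\eps^2 .
$$
Chebyshev's inequality yields $\P(\Lambda<1/2)\le64m^3\eps^2$. Together with \eqref{eq:conc} this gives $\P(V'\in[z,z+\eps])\le2\eps+64m^3\eps^2\le66m^3\eps$.
\end{proof}

\subsection{Upper bounds: Proof of Theorem \ref{thm:U}}

For a smooth $1$-Lipschitz function $\psi$, the bounded solution of $\varphi'(u)-u\varphi(u)=\psi(u)-\E\psi(N)$ satisfies $|\varphi''|\le2$ \cite[Lemma 2.4]{CGS}. Hence $d_W(V,N)\le2\rho(\R)=\kappa$.

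For the Kolmogorov distance we may assume $\eps=8\kappa\le1$. Let $G$ be the distribution function of $V$ and $G^*$ that of its zero-bias transform \cite{GR}. Thus $G^*$ has the density $z\mapsto\E[V\1\{V>z\}]\le1/2$, and $\E[V\varphi(V)]=\int\varphi'\,dG^*$ for Lipschitz functions $\varphi$. Integration by parts in \eqref{eq:stein} shows that $q:=G-G^*$ is a density of $\rho$. In particular $q\ge0$. For $0\le u\le\eps$ we have $q(z)\le q(z+u)+\eps/2$. Averaging over $u$ and using Lemma \ref{lem:conc}, we get
$$
q(z)\le\eps^{-1}\rho([z,z+\eps])+\eps/2\le37m^3\kappa .
$$
Let $\varphi_z$ be the bounded solution of $\varphi_z'(u)-u\varphi_z(u)=\1\{u\le z\}-\P(N\le z)$. The function $u\varphi_z(u)$ is increasing, with total increase at most $1$ \cite[Lemma 2.3]{CGS}. Therefore
$$
G(z)-\P(N\le z)=\int\varphi_z'\,d(G-G^*)=q(z)-\int q(u)\,d\big(u\varphi_z(u)\big)
$$
is a difference of two numbers in $[0,\sup q]$. This proves the bound for $d_K$.

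It remains to show \eqref{eq:kappa}. By the formula for centred moments of U-statistics \cite[Proposition 12.13]{LP}, $\kappa$ is a linear combination, with coefficients depending only on $m$, of the integrals of
$$
h_{j+b+c}(\mathbf w,\mathbf y,\mathbf z)\;h_{j+a+c}(\mathbf w,\mathbf x,\mathbf z)\;h_{j+a+b}(\mathbf w,\mathbf x,\mathbf y).
$$
Here $\mathbf w,\mathbf x,\mathbf y,\mathbf z$ are tuples of lengths $j,a,b,c\ge0$, and the three indices lie in $\{1,\ldots,m\}$. At most one of $j+a$, $j+b$, $j+c$ vanishes, so by symmetry we may assume that the first two are positive. Bound the product of the first two factors by the sum of their squares. In the first resulting term integrate out $\mathbf x$, and in the second integrate out $\mathbf y$. We obtain multiples of $\int h_{j+b+c}^2\,h_{j+b}$ and $\int h_{j+a+c}^2\,h_{j+a}$, both of which occur in \eqref{eq:kappa}.\hfill$\Box$

\subsection{A lower bound}

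We state the following lemma for general $\sigma$.

\begin{lemma}\label{lem:lower}
Let $L\ge1$, $\eps\in(0,1)$ and $\X_L:=\{x:\E(D_xU)^2\le L\,h_1(x)^2\}$. There is a constant $C(L,\eps)$ such that, for $d_\star\in\{d_K,d_W\}$,
$$
C(L,\eps)\,\sigma^3\,d_\star(\widetilde U,N)\ge\frac1{64mL}\int_{\X_L}\min\{h_1^3,\sigma h_1^2\}\,d\mu-\eps\kappa .
$$
\end{lemma}

\begin{proof}
Let $\sigma=1$ and $z:=1+\sqrt{8L}$. Choose an even function $\beta\in C_c^\infty(\R)$ with $0\le\beta\le2$ and $\beta=2$ on $[-z,z]$. The function $\beta(u)-\frac\eps2\beta(\frac\eps2u)$ is even and has integral zero, so it equals $\varphi''$ for some $\varphi\in C_c^\infty(\R)$. We have $\varphi''\ge1$ on $[-z,z]$ and $\varphi''\ge-\eps$ everywhere. The function $\psi(u):=u\varphi(u)-\varphi'(u)$ lies in $C_c^\infty(\R)$ and satisfies $\E\psi(N)=0$. So \eqref{eq:stein} gives
$$
\rho([-z,z])-\eps\kappa\le\E\psi(V)-\E\psi(N)\le C(L,\eps)\,d_\star(V,N).
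$$

The U-statistic $a_x$ has order $m-1$ and mean $h_1(x)$. The term $j=0$ in \eqref{eq:Ps} thus shows that $b_x\ge h_1(x)/m$. Since $\int_0^1(1-\theta)\1\{\theta a\le1\}\,d\theta\ge\frac12\min\{1,1/a\}$, we infer from \eqref{eq:rho} that
$$
\rho([-z,z])\ge\frac1{2m}\int h_1(x)\,\E\big[\min\{a_x^2,a_x\}\,\1\{|V|\le z-1\}\big]\,\mu(dx).
$$
For $x\in\X_L$ with $h_1(x)>0$, the Paley--Zygmund inequality gives $\P(a_x\ge h_1(x)/2)\ge1/(4L)$. On the other hand $\P(|V|>z-1)\le1/(8L)$. So the last expectation is at least $\min\{h_1(x)^2,h_1(x)\}/(32L)$.
\end{proof}

\section{Proofs II -- Geometric estimates}\label{sec:geo}

In this section all implied constants depend only on $d$.

\subsection{A dyadic description of the window}

We work in the half-space model and write $x=(\bar x,x_d)\in\R^{d-1}\times(0,\infty)$; the symbol $dx$ still means hyperbolic volume. Put $\varrho(x,y):=|\bar x-\bar y|+x_d+y_d$. From $4\cosh^2(\frac12d_h(x,y))=(|\bar x-\bar y|^2+(x_d+y_d)^2)/(x_dy_d)$ we get
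\begin{equation}\label{eq:half}
e^{-d_h(x,y)}\asymp\frac{x_dy_d}{\varrho(x,y)^2},\qquad e^{-\spm(x,y,z)}\asymp\frac{x_dy_dz_d}{\varrho(x,y)\varrho(y,z)\varrho(z,x)}.
\end{equation}

For a dyadic cube $Q\subset\R^{d-1}$ of side length $\ell_Q$, let $Q^{(j)}$ be its ancestor of side length $2^j\ell_Q$, and let
$$
\Box_Q:=Q\times(\ell_Q/2,\ell_Q],\qquad\widehat Q:=Q\times(0,\ell_Q],\qquad Q^*:=\{x:\dist(\bar x,Q)\le8\ell_Q,\ x_d\le8\ell_Q\}.
$$
The boxes $\Box_Q$ are congruent and tile $\Hd$. With the measure $\mathfrak m(B):=\int_{W\cap B}x_d\,dx$ define
$$
w_Q:=\frac{\mathfrak m(\Box_Q)}{\ell_Q},\qquad a_Q:=\frac{\mathfrak m(\widehat Q)}{\ell_Q},\qquad A_Q:=\frac{\mathfrak m(Q^*)}{\ell_Q},\qquad\Pi_Q:=\sum_{j\ge0}2^{-j}A_{Q^{(j)}}.
$$
Then $w_Q\le a_Q\le A_Q$ and $w_Q\asymp\cH^d(W\cap\Box_Q)\lesssim1$. Norms $\|\cdot\|_q$ of such families are $\ell^q$-norms over all dyadic cubes. Each $Q^*$ is covered by boundedly many sets $\widehat R$ with $\ell_R=8\ell_Q$, and each $R$ is needed boundedly often. Hence $\|A\|_q\asymp\|a\|_q$.

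We say that $x$ lies \emph{below} $v$ if $x$ is on a geodesic ray from $v$ whose initial direction does not point upwards. Geodesics are vertical lines and semicircles, so in this case $x_d\le v_d$ and $|\bar x-\bar v|\le v_d$. Since also $d_h(v,x)\ge|\log(x_d/v_d)|$, it follows that
\begin{equation}\label{eq:below}
x\in Q^*\ \text{ and }\ e^{-d_h(v,x)}\lesssim x_d/\ell_Q\qquad\text{if $x$ lies below $v$ and }d_h(v,\Box_Q)\le1 .
\end{equation}

\begin{lemma}\label{lem:dyadic}
\begin{itemize}
\item[\rm(a)] If $d_h(v,\Box_Q)\le1$, then $\int_We^{-d_h(v,y)}dy\lesssim\Pi_Q$.
\item[\rm(b)] If $q\in\{5/2,3\}$, or if $q=d=2$, then $\sum_QA_Q^{q-1}\Pi_Q\lesssim\|A\|_q^q$.
\item[\rm(c)] We have $\|A\|_2^2\lesssim\cE$, $\|A\|_3^3\asymp\cT$ and $\cM^3\le\cT\lesssim\cM\cE$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $v\in\Box_Q$. Split $W$ according to $2^{j-1}\ell_Q<\varrho(v,y)\le2^j\ell_Q$, $j\ge0$. The $j$-th part is contained in $(Q^{(j)})^*$. By \eqref{eq:half} it contributes at most a multiple of $\ell_Q(2^j\ell_Q)^{-2}\,\mathfrak m((Q^{(j)})^*)=2^{-j}A_{Q^{(j)}}$.

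(b) Let $q>2$ and $\theta:=1/(q-1)<1$, and fix $j$. The sets $Q^*$ with $Q^{(j)}=R$ lie in $R^*$ and have bounded overlap. Hence $\sum_{Q^{(j)}=R}A_Q\lesssim2^jA_R$. Put $S_R:=\sum_{Q^{(j)}=R}A_Q^q$. Since $q-1=\theta+(1-\theta)q$ and $(1+\theta)/\theta=q$, two applications of H\"older's inequality give
$$
\sum_RA_R\sum_{Q^{(j)}=R}A_Q^{q-1}\lesssim2^{j\theta}\sum_RA_R^{1+\theta}S_R^{1-\theta}\le2^{j\theta}\|A\|_q^q .
$$
Multiply by $2^{-j}$ and sum over $j$. If $q=d=2$, use instead that $\sum_QA_QA_{Q^{(j)}}\le2^{j/2}\|A\|_2^2$ by the Cauchy--Schwarz inequality.

(c) If $x,y\in Q^*$, then $\varrho(x,y)\lesssim\ell_Q$. A point lies in boundedly many $Q^*$ of each size. Therefore
$$
\sum_Q\frac{\1\{x,y\in Q^*\}}{\ell_Q^2}\lesssim\frac1{\varrho(x,y)^2},\qquad\sum_Q\frac{\1\{x,y,z\in Q^*\}}{\ell_Q^3}\lesssim\frac1{\varrho(x,y)\varrho(y,z)\varrho(z,x)}.
$$
Integration with respect to $\mathfrak m$ and \eqref{eq:half} give $\|A\|_2^2\lesssim\cE$ and $\|A\|_3^3\lesssim\cT$.

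For the converse it suffices, by symmetry, to consider triples for which $\varrho(x,y)$ is the smallest of the three values of $\varrho$. Let $v:=(\bar x,\varrho(x,y))$ and let $\Box_Q$ be the box containing $v$. Then $x,y\in Q^*$, $\varrho(v,z)\le2\varrho(x,z)$ and $\varrho(v,z)\le3\varrho(y,z)$. So \eqref{eq:half} gives $e^{-\spm(x,y,z)}\lesssim\ell_Q^{-2}x_dy_d\,e^{-d_h(v,z)}$. By (a) and (b),
$$
\cT\lesssim\sum_QA_Q^2\,\Pi_Q\lesssim\|A\|_3^3 .
$$

For $x\in Q^*$ and $v\in\Box_Q$ we have $x_d/\ell_Q\lesssim e^{-d_h(v,x)}$. Thus $A_Q\lesssim\cM$, and $\cT\lesssim\|A\|_\infty\|A\|_2^2\lesssim\cM\cE$. Finally, $\cM^3\le\cT$ because $\spm(x,y,z)\le d_h(v,x)+d_h(v,y)+d_h(v,z)$ for every $v$.
\end{proof}

\subsection{The cases $d=2$ and $d=3$}

\begin{lemma}\label{lem:low}
If $d=2$, then $\cT\lesssim\cE$. If $d=3$, then $\cT\lesssim n^{-3/2}\cE^{3/2}+2^n\cE$ for every integer $n\ge1$.
\end{lemma}

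\begin{proof}
Let $(Tb)_R:=\frac12\sum_{Q^{(1)}=R}b_Q$. The set $\widehat R$ is the disjoint union of the boxes $\Box_Q$ with $Q\subset R$. Hence $a=\sum_{j\ge0}T^jw$. A cube has $2^{d-1}$ children, so H\"older's inequality shows that $T$ has norm at most $2^{(2d-5)/3}$ on $\ell^3$. Moreover $\|w\|_3^3\lesssim\|w\|_2^2\lesssim\cE$. For $d=2$ the series converges geometrically in $\ell^3$, and $\cT\asymp\|a\|_3^3\lesssim\cE$ follows.

Let $d=3$. The adjoint is $(T^*b)_Q=\frac12b_{Q^{(1)}}$. It is an isometry of $\ell^2$, and $\|T^*b\|_3=2^{-1/3}\|b\|_3$. For $T_n:=T+\ldots+T^n$ and finitely supported $b$ we obtain
$$
\|T_n^*b\|_2^2=\sum_{j,k=1}^n\big\langle(T^*)^{|j-k|}b,b\big\rangle\le\sum_{j,k=1}^n2^{-|j-k|/3}\|b\|_3\|b\|_{3/2}\lesssim n\,\|b\|_{3/2}^2 .
$$
By duality, $\|T_na\|_3\lesssim\sqrt n\,\|a\|_2$. Averaging the identity $a=T^ja+\sum_{k<j}T^kw$ over $j=1,\ldots,n$ gives
$$
\|a\|_3\lesssim n^{-1/2}\|a\|_2+2^{n/3}\|w\|_3\lesssim n^{-1/2}\cE^{1/2}+2^{n/3}\cE^{1/3}.
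$$
Now take third powers.
\end{proof}

\subsection{Third powers of section volumes}

\begin{lemma}\label{lem:cube}
For $1\le n\le d$ we have $\int g_n^3\,d\mu_{d-1}^n\lesssim\cT+\cE_1+\ldots+\cE_n$.
\end{lemma}

\begin{proof}
For $n=d$ this is clear, since $g_d\in\{0,1\}$ almost everywhere. Let $n<d$. Write $g_n^3$ as an integral over triples $x,y,z$ in the section. At the cost of a factor $3$ we may assume that $[x,y]$ is the longest side. Then $z$ lies in $L_{xy}:=B(x,d_h(x,y))\cap B(y,d_h(x,y))$, and \eqref{eq:BP} gives
\begin{equation}\label{eq:lens}
\int g_n^3\,d\mu_{d-1}^n\lesssim\int_{W^2}\frac{\E\,\cH^{d-n}(E_{xy}\cap L_{xy}\cap W)}{\sinh^nd_h(x,y)}\,dx\,dy .
\end{equation}
Let $\mathsf h(z)$ be the distance from $z$ to the line through $x$ and $y$. For $z\in L_{xy}$ the nearest point of this line lies in $[x,y]$, and so $\spm(x,y,z)\le d_h(x,y)+\mathsf h(z)$. In cylindrical coordinates about the line, a $k$-plane containing it, $k\ge2$, has radial volume density $\cosh(\mathsf h)\sinh^{k-2}(\mathsf h)$. Comparing $k=d-n$ with $k=d$ shows that for $n\le d-2$ the mean of the measure $\cH^{d-n}(E_{xy}\cap\,\cdot\,)$ is a multiple of $\sinh^{-n}(\mathsf h(z))\,dz$.

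Points $z\in L_{xy}$ with $\mathsf h(z)\ge1$ contribute only if $n\le d-2$ and $d_h(x,y)\ge1$. For them the density in \eqref{eq:lens} is at most a multiple of $e^{-d_h(x,y)-\mathsf h(z)}\le e^{-\spm(x,y,z)}$. Their contribution is thus $O(\cT)$.

The points with $\mathsf h(z)<1$ contribute $O(d_h(x,y))$ to the numerator in \eqref{eq:lens}. For $n\ge2$ this leads to a total of $O(\cE_{n-1})$, because $u\le\sinh u$. For $n=1$, the pairs with $d_h(x,y)\le1$ give $O(\cE)$.

There remain $n=1$, $d_h(x,y)>1$ and $\mathsf h(z)<1$. Write $Q\sim(x,y)$ if $\Box_Q$ has distance less than $1$ from $[x,y]$. We claim that the numerator is at most a multiple of $\sum_{Q\sim(x,y)}u_Q$, where $u_Q:=1$ if $d=2$ and $u_Q:=w_Q^{1/2}$ if $d\ge3$. For $d=2$ the numerator is at most $d_h(x,y)$, and the claim is clear. For $d\ge3$ and $0<\eps\lesssim1$ we have
$$
\int_{W\cap\Box_Q}\frac{dz}{\sinh\mathsf h(z)}\lesssim\eps^{d-2}+\frac{w_Q}\eps,
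$$
by distinguishing $\mathsf h(z)\le\eps$ and $\mathsf h(z)>\eps$. The choice $\eps=w_Q^{1/2}$ proves the claim.

If $Q\sim(x,y)$, choose $v\in[x,y]$ with $d_h(v,\Box_Q)\le1$. Then $e^{-d_h(x,y)}=e^{-d_h(x,v)}e^{-d_h(v,y)}$, and one of $x,y$ lies below $v$. Up to a constant factor, $v$ may be replaced in these exponentials by a fixed point of $\Box_Q$. So \eqref{eq:below} and Lemma \ref{lem:dyadic} (a) give
$$
\int_{W^2}e^{-d_h(x,y)}\,\1\{Q\sim(x,y)\}\,dx\,dy\lesssim A_Q\Pi_Q .
$$
The remaining contribution is therefore at most a multiple of $\sum_Qu_QA_Q\Pi_Q$. We apply Lemma \ref{lem:dyadic} (b) and (c). For $d=2$ the sum is $O(\|A\|_2^2)=O(\cE)$. For $d\ge3$ it is at most
$$
\sum_QA_Q^{3/2}\Pi_Q\lesssim\|A\|_{5/2}^{5/2}\le\|A\|_2^2+\|A\|_3^3\lesssim\cE+\cT.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:cubelow}
There are $c_1,C_1\in(0,\infty)$, depending only on $d$, such that for all $\tau>0$,
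$$
\int\1\{g_1\ge\tau\}\min\{g_1^3,\cE^{1/2}g_1^2\}\,d\mu_{d-1}\ge c_1\cT-C_1\tau\,\cE .
$$
\end{lemma}

\begin{proof}
Let $\cS_Q$ be the set of hyperplanes that are Euclidean hemispheres with radius in $(\ell_Q,2\ell_Q]$ and centre within distance $2\ell_Q$ of $Q$. These sets have bounded overlap. By invariance they all have the same finite, positive measure.

The hyperplane through $x$ with unit normal $u$ is a hemisphere of radius $x_d/|u_d|$. For $x\in\widehat Q$ it belongs to $\cS_Q$ whenever $\frac12x_d/\ell_Q\le|u_d|\le\frac34x_d/\ell_Q$. Hence $\nu_x(\cS_Q)\gtrsim x_d/\ell_Q$. By \eqref{eq:coarea} with $n=1$, the mean value of $g_1$ over $\cS_Q$ is at least $2s_Q$, where $s_Q:=c\,a_Q$ for some $c>0$.

It follows that $\int_{\cS_Q}g_1\1\{g_1\ge s_Q\}\,d\mu_{d-1}\gtrsim s_Q$. Since $s_Q\lesssim\|a\|_2\lesssim\cE^{1/2}$, we get
$$
\int_{\cS_Q}\1\{g_1\ge s_Q\}\min\{g_1^3,\cE^{1/2}g_1^2\}\,d\mu_{d-1}\gtrsim s_Q^3 .
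$$
Sum over the cubes with $s_Q\ge\tau$. The sum of the right sides is at least $\|s\|_3^3-\tau\|s\|_2^2$, and Lemma \ref{lem:dyadic} (c) completes the proof.
\end{proof}

\section{Proofs III -- Central limit theorems}\label{sec:clt}

\subsection{The order of approximation: Proof of Theorem \ref{thm:order}}

The constants in this proof are uniform in $t\ge1$; for $t<1$ they may depend on $t$. Put $\mathcal V:=\cE_1+\ldots+\cE_m$. Inserting $h_n=c\,t^{m-n}g_n$ into \eqref{eq:kappa} and using \eqref{eq:section} and Lemma \ref{lem:cube}, we obtain
\begin{equation}\label{eq:kF}
\kappa\lesssim\sum_{1\le k\le n\le m}t^{3m-n-k}\int(g_k^3+g_k^2)\,d\mu_{d-1}^k\lesssim t^{3m-2}(\cT+\mathcal V).
\end{equation}
So Theorem \ref{thm:U} gives
\begin{equation}\label{eq:up}
\Delta\lesssim t^{3m-2}\sigma^{-3}(\cT+\mathcal V).
\end{equation}

For the lower bound, \eqref{eq:section} with $k=1$ shows that $\E(D_HF)^2\lesssim t^{2m-2}(g_1(H)^2+g_1(H))$. For each $\tau>0$ there is thus an $L=L(\tau)$ with $\{g_1\ge\tau\}\subset\X_L$. By \eqref{eq:var}, $\min\{h_1^3,\sigma h_1^2\}\gtrsim t^{3m-3}\min\{g_1^3,\cE^{1/2}g_1^2\}$. Lemmas \ref{lem:lower} and \ref{lem:cubelow}, together with \eqref{eq:kF}, now yield for all $\tau>0$ and $\eps\in(0,1)$ that
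\begin{equation}\label{eq:down}
C(\tau,\eps)\,\Delta\ge t^{3m-2}\sigma^{-3}\Big(c(\tau)\,(c_1\cT-C_1\tau\cE)-C_2\,\eps\,(\cT+\mathcal V)\Big),
\end{equation}
where $c(\tau)>0$ and $C_2$ do not depend on $\eps$.

For fixed $t$ we have $\cE\le\mathcal V\asymp\sigma^2$. Part (a) follows from \eqref{eq:up}, and from \eqref{eq:down} with $\tau=1$ and $\eps$ small. In part (b), \eqref{eq:thick} gives $\mathcal V\asymp\cE\lesssim\cT$ and $t^{3m-2}\sigma^{-3}\asymp t^{-1/2}\cE^{-3/2}$. The upper bound is then \eqref{eq:up}. For the lower bound, choose first $\tau$ and then $\eps$ small in \eqref{eq:down}, in terms of $d$ and $\delta$.\hfill$\Box$

\subsection{General windows: Proof of Theorem \ref{thm:clt}}

Recall that $\cE\lesssim\sigma^2$. Parts (a) and (b) follow from Theorem \ref{thm:order} (a) and Lemma \ref{lem:low}, where for $d=3$ we choose $n$ with $2^n\asymp\sqrt\sigma$. For (c), Lemma \ref{lem:dyadic} (c) gives $(\cM/\sigma)^3\le\cT/\sigma^3\lesssim\cM/\sigma$. Convergence in distribution to $N$ is equivalent to convergence in $d_K$, so Theorem \ref{thm:order} (a) proves the assertion.\hfill$\Box$

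\subsection{Balls and tubes: Proof of Corollary \ref{cor}}

All windows in question are thick, so we have to find the order of $\cT/\cE^{3/2}$. By \eqref{eq:thick} and the variance estimates in \cite[Section 4.4]{HHT}, $\cE(B_r)\asymp e^r$ for $d=2$ and $\cE(B_r)\asymp re^{2r}$ for $d=3$. For $d=2$, \eqref{eq:thick} and Lemma \ref{lem:low} give $\cT\asymp\cE$. For $d\ge3$ we have
\begin{equation}\label{eq:centre}
\int_{B(v,r)}e^{-d_h(v,x)}dx\asymp e^{(d-2)r}.
\end{equation}
For $d=3$ this yields $\cT\ge\cM^3\gtrsim e^{3r}$, while Lemma \ref{lem:low} with $n=\lceil r\rceil$ yields $\cT\lesssim e^{3r}$. This settles $d\le3$.

Let $d\ge4$ and let $W$ be the tube; the ball is the case $\ell=0$. The segment meets at least a multiple of $1+\ell$ boxes $\Box_Q$. If $v\in\Box_Q$ is on the segment, then half of $B(v,r)\subset W$ lies below $v$. So $A_Q\gtrsim e^{(d-2)r}$ by \eqref{eq:below} and \eqref{eq:centre}. Lemma \ref{lem:dyadic} (c) gives
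$$
\cE\gtrsim(1+\ell)\,e^{2(d-2)r},\qquad\cT\gtrsim(1+\ell)\,e^{3(d-2)r}.
$$

For the reverse bounds, let $\theta$ be the angle at $x$ in a triangle $v,x,y$. The law of cosines gives $e^{-d_h(v,y)}\lesssim\theta^{-2}e^{-d_h(v,x)-d_h(x,y)}$. Since $d\ge4$, the function $\theta^{-2}$ is integrable over the sphere of directions at $x$. Hence
$$
\int_{B(x,r+1)}e^{-d_h(v,y)}dy\lesssim e^{(d-2)r-d_h(v,x)}.
$$
Cover $W$ by balls $B(x_j,r+1)$, $0\le j\le\ell$, whose centres are spaced at unit distance along the segment. Applying the last estimate once gives $\cM\lesssim e^{(d-2)r}$. Applying it twice gives $\cE\lesssim\sum_{j,k}e^{2(d-2)r-|j-k|}\lesssim(1+\ell)e^{2(d-2)r}$. As $\cT\lesssim\cM\cE$, we conclude that $\cT/\cE^{3/2}\asymp(1+\ell)^{-1/2}$.\hfill$\Box$

\section{Proofs IV -- The non-Gaussian regime}\label{sec:non}

Let $d\ge4$, $W=B_r$ and $\mu=t\mu_{d-1}$. Constants may depend on $d$ and $t$. We may assume that $r$ is large. Indeed, for bounded $r$ the upper bounds in Theorem \ref{thm:non} are trivial. The lower bound then holds because $\P(F=0)$ is bounded away from zero, whereas $Z$ has a density (see below). Put
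$$
\beta_r:=e^{-r}\ \ (d=4),\qquad\beta_r:=re^{-2r}\ \ (d=5),\qquad\beta_r:=e^{-2r}\ \ (d\ge6).
$$
Thus $\beta_r\le\eps_r$, with equality if $m=1$.

\subsection{The first chaos}

Write $s=s(H):=d_h(p,H)$. The image of $\mu$ under $s$ is $\lambda$, and we regard functions of $s$ as functions of $H$. For $s\le r$, the section $H\cap B_r$ is a ball of radius $\arcosh(\cosh r/\cosh s)\le r-s+\log2$ \cite[Section 4.4]{HHT}. Its volume is a constant multiple of $\int_1^{\cosh r/\cosh s}(y^2-1)^{(d-3)/2}dy$. Hence $h_1=\gamma_rf_r$, where $\gamma_r$ is a constant multiple of $\cosh^{d-2}r$,
$$
f_r(s):=f(s)\,q\Big(\frac{\cosh s}{\cosh r}\Big),\qquad q(u):=(d-2)\int_u^1(y^2-u^2)^{(d-3)/2}dy\quad(0\le u\le1),
$$
and $q(u):=0$ for $u>1$. We have $-q'(u)=(d-2)(d-3)\,u\int_u^1(y^2-u^2)^{(d-5)/2}dy$. So $q$ decreases from $1$ to $0$ on $[0,1]$. There $1-q(u)\asymp u^2\log(e/u)$ if $d=4$. If $d\ge5$, then $1-q(u)\asymp u^2$, and $(1-q(u))/u^2$ has a positive limit as $u\to0$. Since $f^2\,d\lambda=2t\cosh^{3-d}(s)\,ds$, integration gives
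\begin{equation}\label{eq:fr}
\int f(f-f_r)\,d\lambda\asymp\beta_r,\qquad\text{and}\qquad\int f^2(f-f_r)\,d\lambda=o(\beta_r)\ \text{ if }d\in\{4,5\}.
\end{equation}

We decompose
$$
\frac{F-\E F}{\gamma_r}=X+Y,\qquad X:=I_1(f_r),\qquad Y:=\gamma_r^{-1}\sum_{n=2}^mI_n(h_n).
$$
Let $\phi_r$, $\psi_r=e^{\Psi_r}$ and $\psi=e^\Psi$ be the characteristic functions of $X+Y$, $X$ and $Z$. Here $\Psi_r$ is given by \eqref{eq:Psi} with $f_r$ in place of $f$. By \eqref{eq:fr}, $|\Psi_r(\xi)-\Psi(\xi)|\lesssim\xi^2\beta_r$.

For $|\xi|\ge1$ consider the shell
$$
\cS_\xi:=\{H:s_\xi\le s(H)\le s_\xi+1\},\qquad s_\xi:=\frac{\log|\xi|}{d-2}+\log2 .
$$
We have $\mu(\cS_\xi)\gtrsim|\xi|$, and $1\lesssim|\xi|f\le1$ on $\cS_\xi$. If $|\xi|\le1/\eps_r$, then $s_\xi\le\frac23r+\log2$, so that $f_r\asymp f$ and
\begin{equation}\label{eq:shell}
1-\cos(\xi f_r)\gtrsim1\qquad\text{on }\cS_\xi .
\end{equation}
Hence $|\psi_r(\xi)|\lesssim e^{-c|\xi|}$ for $|\xi|\le1/\eps_r$, and in the same way $|\psi(\xi)|\lesssim e^{-c|\xi|}$ for all $\xi$. Consequently
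\begin{equation}\label{eq:first}
|\psi_r(\xi)-\psi(\xi)|\lesssim\beta_r\,\xi^2e^{-c|\xi|},\qquad|\xi|\le1/\eps_r .
\end{equation}
Both $\psi$ and $\psi'$ are integrable. So $Z$ has a continuous density $p_Z$, and $(1+|x|)p_Z(x)$ is bounded. It follows that
\begin{equation}\label{eq:scale}
d_K(\alpha Z,Z)\asymp\min\{1,|\log\alpha|\},\qquad\alpha>0;
\end{equation}
for the lower bound, evaluate the distribution functions at a point $x\ne0$ with $p_Z(x)>0$.

\subsection{The higher chaoses}

In this subsection $m\ge2$. For a set $S$ of hyperplanes we write $\eta_S$ for the restriction of $\eta_t$ to $S$, and we put $X_S:=I_1(f_r\1_S)$ and $Y_S:=Y-\E[Y\mid\eta_{S^c}]$.

\begin{lemma}\label{lem:Y}
We have $\|Y\|_4^2\lesssim\beta_r$ and $\|D_HY\|_4\lesssim\sqrt r\,e^{-r-(d-3)s(H)}$.
\end{lemma}

\begin{proof}
Let $G_{k,n}(R)$ denote $I_n(g_n)$ for a ball of radius $R$ in $\mathbb H^k$, at some fixed intensity. Thus $G_{k,0}(R)$ is the volume of the ball, which is $O(v_k(R))$ with $v_1(R):=1+R$ and $v_k(R):=e^{(k-1)R}$ for $k\ge2$. We claim that for $1\le n\le k$,
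$$
\|G_{k,n}(R)\|_4\lesssim\theta_k(R):=\begin{cases}(1+R)^{1/2}&:k=1,\\ e^{R/2}&:k=2,\\ (1+R)^{1/2}e^R&:k=3,\\ e^{(k-2)R}&:k\ge4.\end{cases}
$$
For $k=1$ this is a statement about a centred Poisson variable. Let $k\ge2$. The traces of the hyperplanes on $H$ form a Poisson hyperplane process in $H$. So $D_HG_{k,n}(R)$ vanishes if $s>R$, and otherwise it is distributed as $nG_{k-1,n-1}(R')$ with $R'\le R-s+\log2$. By induction and since $\theta_{k-1}\lesssim v_{k-1}$, its $L^4$-norm is $O(v_{k-1}(R-s))$. Now \eqref{eq:L4} gives
$$
\|G_{k,n}(R)\|_4^2\lesssim\int_0^Re^{(k-1)s}v_{k-1}(R-s)^2\,ds+\Big(\int_0^Re^{(k-1)s}v_{k-1}(R-s)^4\,ds\Big)^{1/2}\lesssim\theta_k(R)^2,
$$
which proves the claim.

As $Y$ contains only orders $n\ge2$, the claim yields $\|D_HY\|_4\lesssim e^{-(d-2)r}\theta_{d-1}(r-s)\1\{s\le r\}$. For $s\le r$ the right side equals $(1+r-s)^{1/2}e^{-r-s}$ if $d=4$, and $e^{-r-(d-3)s}$ if $d\ge5$. This is the second assertion, and inserting it into \eqref{eq:L4} gives the first.
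\end{proof}

Put $k_\xi:=e^{\ii\xi f_r}-1$. The $n$-th chaos kernel of $e^{\ii\xi X}$ is $\psi_r(\xi)k_\xi^{\otimes n}/n!$. Therefore
\begin{equation}\label{eq:lin}
\E[e^{\ii\xi X}Y]=\psi_r(\xi)\sum_{n=2}^mT_n(\xi),\qquad T_n(\xi):=\gamma_r^{-1}\int h_n\,k_\xi^{\otimes n}\,d\mu^n .
\end{equation}

\begin{lemma}\label{lem:T}
We have $|T_2(\xi)|\lesssim\xi^2e^{-r}$ and $|T_n(\xi)|\lesssim|\xi|^nre^{-2r}$ for $n\ge3$. Moreover, there is a constant $c_0>0$ such that $e^rT_2(\xi)\to-c_0\Psi'(\xi)^2$ for every $\xi$, as $r\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:coarea}, $T_n(\xi)$ is a constant multiple of $\gamma_r^{-1}\int_{B_r}\int J\,k_\xi^{\otimes n}\,d\nu_x^n\,dx$. Let $a:=d_h(p,x)$. If the normal of a hyperplane through $x$ makes the angle $\theta$ with $[x,p]$, then $\sinh s=\sinh a\,|\cos\theta|$. So under $\nu_x$ the distance $s$ has the density
$$
c\,\frac{\cosh s}{\sinh a}\Big(1-\frac{\sinh^2s}{\sinh^2a}\Big)^{(d-3)/2},\qquad0\le s\le a .
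$$
We have $|k_\xi|\le|\xi|f\le|\xi|$, and $f(s)\cosh s$ is integrable. Hence $\int|k_\xi|\,d\nu_x\lesssim|\xi|e^{-a}$ and
$$
|T_n(\xi)|\lesssim|\xi|^ne^{-(d-2)r}\int_0^re^{(d-1-n)a}\,da,
$$
which gives the two bounds.

Let $n=2$ and $a\to\infty$, with $r\ge a$. For fixed distances $s_1,s_2$, the two normals become orthogonal to $[x,p]$. Their components orthogonal to $[x,p]$ have independent uniform directions. So the conditional mean of $J$ tends to a positive constant, and by dominated convergence
$$
\sinh^2(a)\int J\,k_\xi^{\otimes2}\,d\nu_x^2\longrightarrow c\,\Big(\int_0^\infty(e^{\ii\xi f(s)}-1)\cosh s\,ds\Big)^2=c\,\Big(\frac{\Psi'(\xi)}{2t\ii}\Big)^2
$$
with $c>0$. Since $\int_0^r\sinh^{d-3}(a)\,da$ is asymptotic to a multiple of $e^{(d-3)r}$, the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:exp}
For $|\xi|\le e^r$,
$$
\big|\phi_r(\xi)-\psi_r(\xi)-\ii\xi\,\E[e^{\ii\xi X}Y]\big|\lesssim\beta_r\,\xi^2e^{-c\min\{|\xi|,r^2\}}+r^{9/2}e^{-3r/2}\,\1\{|\xi|\ge1\}.
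$$
\end{lemma}

\begin{proof}
For $|\xi|<1$ this follows from Taylor's formula and Lemma \ref{lem:Y}. Let $|\xi|\ge1$. Choose $S\subset\cS_\xi$ with $\mu(S)\asymp\min\{|\xi|,r^2\}$ and put $Y':=Y-Y_S$. Then
$$
e^{\ii\xi Y}=1+\ii\xi Y+P+O(|\xi Y_S|^3),\qquad P:=e^{\ii\xi Y'}\big(1+\ii\xi Y_S-\tfrac12\xi^2Y_S^2\big)-1-\ii\xi Y .
$$

We first treat the error term. On $S$ we have $e^{-(d-2)s}\asymp1/|\xi|$ and $s\le r/2+2$. So Lemma \ref{lem:Y} gives $|\xi|\,\|D_HY\|_4\lesssim\sqrt r\,e^{-r/2}$ for $H\in S$. Apply \eqref{eq:L4} to $Y_S$ conditionally on $\eta_{S^c}$, use the Cauchy--Schwarz inequality and take expectations. This yields
$$
\xi^4\,\E Y_S^4\lesssim(1+\mu(S))\,\xi^4\int_S\E(D_HY)^4\,\mu(dH)\lesssim r^6e^{-2r}.
$$
Hence $\E|\xi Y_S|^3\lesssim r^{9/2}e^{-3r/2}$.

Next, $|P|\le\xi^2(|Y'|+|Y_S|)^2$, so that $\|P\|_2\lesssim\xi^2\|Y\|_4^2\lesssim\xi^2\beta_r$. Given $\eta_{S^c}$, the variable $P$ is a linear combination of U-statistics of $\eta_S$ of orders at most $2m$. It thus lies in the chaoses of $\eta_S$ of orders $0,\ldots,2m$. Put $\Lambda:=\int_S|k_\xi|^2\,d\mu$. Then $|\E e^{\ii\xi X_S}|^2=e^{-\Lambda}$, and the projection of $e^{\ii\xi X_S}$ onto these chaoses has squared norm
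$$
e^{-\Lambda}\sum_{n=0}^{2m}\frac{\Lambda^n}{n!}\lesssim e^{-\Lambda/2}.
$$
Since $X-X_S$ depends only on $\eta_{S^c}$, conditioning gives $|\E[e^{\ii\xi X}P]|\lesssim e^{-\Lambda/4}\|P\|_2$. Finally, $\Lambda\gtrsim\mu(S)$ by \eqref{eq:shell}.
\end{proof}

\subsection{The upper bound in Theorem \ref{thm:non}}

Esseen's smoothing inequality \cite[Section XVI.3]{Feller} gives
$$
d_K(X+Y,Z)\lesssim\int_{|\xi|\le1/\eps_r}\frac{|\phi_r(\xi)-\psi(\xi)|}{|\xi|}\,d\xi+\eps_r .
$$
If $m=1$, then $\phi_r=\psi_r$, and the integral is $O(\beta_r)$ by \eqref{eq:first}. If $m\ge2$, we use in addition \eqref{eq:lin} and Lemmas \ref{lem:T} and \ref{lem:exp}. They bound the integral by a multiple of
$$
e^{-r}+\beta_r\big(1+e^{2r-cr^2}\big)+r^{11/2}e^{-3r/2}\lesssim e^{-r}.
$$
In both cases
\begin{equation}\label{eq:XY}
d_K(X+Y,Z)\lesssim\eps_r .
\end{equation}
By \eqref{eq:fr} and Lemma \ref{lem:Y}, $\sigma^2/\gamma_r^2=\Var Z+O(\beta_r)$. Moreover, $\gamma_r$ is a constant multiple of $e^{(d-2)r}(1+O(e^{-2r}))$. So both normalizations in the theorem differ from that in \eqref{eq:XY} by a factor $1+O(\eps_r)$, and \eqref{eq:scale} completes the proof.\hfill$\Box$

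\subsection{The lower bound in Theorem \ref{thm:non}}

Suppose that $d_K(X+Y,\alpha_rZ)=o(\eps_r)$ for some $\alpha_r>0$, along a sequence $r\to\infty$. By \eqref{eq:XY} and \eqref{eq:scale}, $\alpha_r=1+O(\eps_r)$. After passing to a subsequence, $(\alpha_r-1)/\eps_r\to\alpha\in\R$.

The preceding estimates show that $(\phi_r-\psi)/\eps_r$ is locally bounded, uniformly in $r$. We will see that along a further subsequence it converges pointwise to $\psi\chi$, for a continuous function $\chi$. For $\varphi\in C_c^\infty(\R)$ the Fourier transform of $\varphi$ has bounded variation, and so
$$
\int\varphi(\xi)\big(\phi_r(\xi)-\psi(\alpha_r\xi)\big)\,d\xi=o(\eps_r).
$$
Dividing by $\eps_r$ and letting $r\to\infty$, we conclude that
\begin{equation}\label{eq:chi}
\chi(\xi)=\alpha\,\xi\,\Psi'(\xi)\qquad\text{for all }\xi\in\R .
\end{equation}
The function $\Psi'(\xi)=\ii\int f(e^{\ii\xi f}-1)\,d\lambda$ is entire, and $|\Psi'(-\ii y)|$ grows exponentially as $y\to\infty$. We now compute $\chi$ and show that \eqref{eq:chi} is impossible.

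\medskip\noindent\emph{The case $m=1$, $d\in\{4,5\}$.} By \eqref{eq:fr}, $\Psi_r(\xi)-\Psi(\xi)=\frac12\xi^2\int(f^2-f_r^2)\,d\lambda+o(\beta_r)$, and the integral has order $\beta_r$. Along a subsequence we get $\chi(\xi)=c\,\xi^2$ with $c>0$. Then \eqref{eq:chi} forces $\Psi'$ to be linear, a contradiction.

\medskip\noindent\emph{The case $m=1$, $d\ge6$.} Here $e^{2r}(f-f_r)\to c\,f\cosh^2$ with $c>0$, and $f^2\cosh^2$ is $\lambda$-integrable. Dominated convergence gives $\chi(\xi)=-c\,\ii\xi\int f(e^{\ii\xi f}-1)\cosh^2\,d\lambda$. Dividing \eqref{eq:chi} by $\xi$ and differentiating, we obtain
$$
\int e^{\ii\xi f}f^2\,(\alpha+c\cosh^2)\,d\lambda=0\qquad\text{for all }\xi\in\R.
$$
As $f$ is injective, the uniqueness theorem for Fourier transforms implies that $\alpha+c\cosh^2$ vanishes identically, a contradiction.

\medskip\noindent\emph{The case $m\ge2$.} Now $\eps_r=e^{-r}$. For fixed $\xi$, Lemma \ref{lem:Y} gives
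$$
\phi_r(\xi)=\psi_r(\xi)+\ii\xi\,\E[e^{\ii\xi X}Y]-\tfrac12\xi^2\,\E[e^{\ii\xi X}Y^2]+o(e^{-r}).
$$
By \eqref{eq:lin} and Lemma \ref{lem:T}, the second term contributes $-\ii c_0\xi\Psi'(\xi)^2$ to $\chi$. If $d\ge5$, then $\psi_r-\psi$ and the third term are $O(\beta_r)=o(e^{-r})$.

If $d=4$, then $\psi_r-\psi$ contributes a multiple of $\xi^2$, as in the first case. For the third term take $S:=\{s\le r/2\}$. The conditional Poincar\'e inequality and Lemma \ref{lem:Y} give $\E Y_S^2\lesssim re^{-3r/2}=o(e^{-r})$. Furthermore $\|X-X_S\|_2\to0$, $\|Y\|_4^2\lesssim e^{-r}$, and $X_S$ is independent of $Y-Y_S$. Hence $\E[e^{\ii\xi X}Y^2]=\psi(\xi)\,\E Y^2+o(e^{-r})$, and along a subsequence this term also contributes a multiple of $\xi^2$.

For every $d\ge4$ we thus have $\chi(\xi)=-\ii c_0\xi\Psi'(\xi)^2+c'\xi^2$ with some $c'\in\R$. Now \eqref{eq:chi} reads $\ii c_0\Psi'(\xi)^2=c'\xi-\alpha\Psi'(\xi)$. This identity extends to complex $\xi$. Since $c_0>0$, it contradicts the exponential growth of $|\Psi'(-\ii y)|$. The proof of Theorem \ref{thm:non} is complete.\hfill$\Box$

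\end{document}
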